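\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\title[Generalisations of Dirac monopole]{Integrable generalisations of Dirac monopole: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local classification, due to Ferapontov, Sayles, Veselov and Ye, of two-dimensional classical and quantum systems with a non-zero constant magnetic field and an integral quadratic in momenta. In suitable variables the conformal factor of the metric is a product of two functions of one variable, and both of them turn out to be affine.

This leaves four cases. Two of them are the families of Veselov and Ye. The other two contain systems which satisfy the hypotheses of their theorem but are absent from its list, so the statement needs a correction. We show that the original list is complete for analytic systems on the sphere.
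\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A charged particle on the round sphere in the field of Dirac's monopole \cite{Dirac} is a basic example of an integrable system with magnetic field. It stays integrable when a quadratic potential is added, and then becomes a case of rigid body motion in a fluid found by Clebsch \cite{Clebsch}. One would like to know all the metrics and potentials with this property.

Quadratic integrals in a magnetic field were studied on the plane by Dorizzi, Grammaticos, Ramani and Winternitz \cite{DGRW} and by Pucacco and Rosquist \cite{PR}, and on curved surfaces by Yehia \cite{Yehia}, Ferapontov and Fordy \cite{FF}, and Marikhin and Sokolov \cite{MS}. For an arbitrary field the classification remains open even on the plane (see \cite{EM}).

For a field of constant density $B\neq0$ the local classification is Theorem 1 of Veselov and Ye \cite{VY}, who followed unpublished work of Ferapontov, Sayles and Veselov \cite{FSV}. Their answer consists of the Clebsch family (I) and one further family (II). The proof expands a functional equation for the potential to sixth order, solves the resulting nonlinear differential equations, and then tests four candidate potentials by separate computations.

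We replace all this by two separations of variables. Write the metric in Liouville form $\Lambda(du_1^2+du_2^2)$. The first separation shows that the potential depends only on a sum $s(u_1)+t(u_2)$, and that
$$
\Lambda=\rho(s+t)\,C(s-t).
$$
The second shows that $\rho''=C''=0$. So, after normalisation, $\Lambda$ is one of
$$
s-t,\qquad (s+t)(s-t),\qquad s+t,\qquad 1.
$$
No series expansion is needed, and no candidate has to be discarded.

The first two possibilities are the families (I) and (II). The last two also occur, which means that \emph{Theorem 1 of \cite{VY} is not literally true as stated}. The simplest counterexamples are the Euclidean plane with an anisotropic oscillator potential, or with the potential $\mu/(r_1r_2)$, where $r_1,r_2$ are the distances to two fixed points. We therefore prove the theorem under its original hypotheses, with the list completed. We also determine exactly when the two-family conclusion holds. In particular it holds for analytic systems on $S^2$, which are the main subject of \cite{VY}.

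Several ingredients are known. The integrability conditions come from \cite{FF,FSV}, although we derive them again. In the flat case, Pucacco and Rosquist \cite[Section 5.2]{PR} used the stream function of the linear part of the integral and noted that the potential is a function of it; their equation (115) is close to our Step 1. The oscillator appears in \cite[Section 6.1]{PR} as a member of a family from \cite{DGRW}. We claim no novelty for the individual systems, only for the argument and the completed list.

In Section 2 we obtain the integrability conditions and state the classification, which is proved in Section 3. Section 4 deals with the two additional families, and Section 5 with the sphere.

\section{Constant magnetic fields in 2D: integrability conditions and classification}

Consider a surface with Riemannian metric $g$, electric potential $h$ and magnetic potential $A$, where
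$$
B=\frac{\partial_1A_2-\partial_2A_1}{\sqrt g}
$$
is a non-zero constant. Put $\nabla_j=i\partial_j-A_j$ and, summing over repeated indices,
\begin{equation}\label{HF}
\hat H=\frac1{\sqrt g}\nabla_j\sqrt g\,g^{jl}\nabla_l+h,\qquad
\hat F=\frac1{\sqrt g}\nabla_j\sqrt g\,T^{jl}\nabla_l+\phi^j\nabla_j+\varphi .
\end{equation}
All coefficients are real and smooth. We call $\hat F$ a \emph{second order integral} if $[\hat H,\hat F]=0$ and the symmetric tensor $T^{jl}$ is not a constant multiple of $g^{jl}$. In the classical case $\nabla_j$ is replaced by $p_j-A_j$ and the commutator by the Poisson bracket.

The problem is local. Hypotheses such as ``$h$ is non-constant'' or ``there are no linear integrals'' refer to every open subset, and normal forms are asserted near each point of a dense open set.

We begin with Liouville's classical reduction. Choose orthogonal coordinates in which $T$ is diagonal, $T^{jj}=v^jg^{jj}$. The cubic terms of the commutator vanish if and only if
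$$
\partial_1v^1=\partial_2v^2=0,\qquad
\partial_2\big[(v^2-v^1)g^{11}\big]=\partial_1\big[(v^2-v^1)g^{22}\big]=0 .
$$
If $v^1=v^2$ on an open set, then they are constant there, which is excluded. So we may assume that $v^2>v^1$. Reparametrising each coordinate, we get
\begin{equation}\label{liouville}
ds^2=\Lambda(du_1^2+du_2^2),\quad \Lambda=q_1(u_1)-q_2(u_2),\quad v^1=q_2,\quad v^2=q_1 .
\end{equation}
The functions $q_1,q_2$ are allowed to be constant.

\begin{Lemma}[cf.\ \cite{FF,FSV}]
In the coordinates \eqref{liouville}, both classically and in the quantum case, $\hat F$ commutes with $\hat H$ if and only if
\begin{equation}\label{phi}
\phi^1=\frac{\partial_2\psi}{\sqrt g},\qquad \phi^2=-\frac{\partial_1\psi}{\sqrt g},\qquad \varphi=W-B\psi,
\end{equation}
where $\sqrt g=\Lambda$ and the functions $\psi,W$ satisfy
\begin{align}
&\partial_1(\Lambda^{-1}\partial_2\psi)+\partial_2(\Lambda^{-1}\partial_1\psi)=0,\tag{E1}\\
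&\partial_2(\Lambda^{-1}\partial_2\psi)-\partial_1(\Lambda^{-1}\partial_1\psi)=2B\Lambda,\tag{E2}\\
&\partial_1W=q_2\,\partial_1h,\qquad \partial_2W=q_1\,\partial_2h,\tag{E3}\\
&d\psi\wedge dh=0.\tag{E4}
\end{align}
\end{Lemma}

\begin{proof}
Put $D=\nabla_1^2+\nabla_2^2$. The leading parts of $\hat H$ and $\hat F$ are $H_0=\Lambda^{-1}D$ and $F_0=\Lambda^{-1}(q_2\nabla_1^2+q_1\nabla_2^2)$. Since $\nabla_2^2=F_0-q_2H_0$ and $\nabla_1^2=q_1H_0-F_0$, we have
$$
[\nabla_1^2,\nabla_2^2]=(\nabla_1^2F_0-q_2\nabla_1^2H_0)-(q_1\nabla_2^2H_0-\nabla_2^2F_0)=\Lambda[H_0,F_0].
$$
On the other hand, $[\nabla_1,\nabla_2]=-iB\Lambda$ and $\partial_1\partial_2\Lambda=0$ give
$$
[\nabla_1^2,\nabla_2^2]=-2iB(\nabla_1\Lambda\nabla_2+\nabla_2\Lambda\nabla_1).
$$
So only $\phi$ contributes to the coefficients of $\nabla_1^2$ and $\nabla_2^2$ in $\Lambda[\hat H,\hat F]$. Their sum is $2i\Lambda^{-1}\partial_j(\Lambda\phi^j)$. It must vanish, which gives \eqref{phi} for some $\psi$ and $W$.

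Now $\hat F=F_0+L+W$, where $L=\phi^j\nabla_j-B\psi$. By \eqref{phi} we have $[\nabla_j,L]=i(\partial_j\phi^l)\nabla_l$. The formal adjoint of $L$ with respect to $du_1du_2$ is $L^*=L+i\partial_m\phi^m$, and $\Lambda L=L^*\Lambda$. Hence
$$
\Lambda[H_0,L]=DL-(DL)^*=i\nabla_j\big(\partial_j\phi^l+\partial_l\phi^j-\delta_{jl}\,\partial_m\phi^m\big)\nabla_l .
$$
Adding the commutators with $h$ and $W$, we obtain
$$
-i\Lambda[\hat H,\hat F]=\nabla_jQ^{jl}\nabla_l+\nabla_jZ_j+Z_j\nabla_j-\Lambda\phi^j\partial_jh,
$$
where
$$
Q^{11}=-Q^{22}=\partial_1\phi^1-\partial_2\phi^2,\qquad
Q^{12}=Q^{21}=\partial_2\phi^1+\partial_1\phi^2-2B\Lambda,
$$
$$
Z_1=\partial_1W-q_2\partial_1h,\qquad Z_2=\partial_2W-q_1\partial_2h .
$$
The vanishing of this operator, order by order, is (E1)--(E4). If $i\partial_j$ is replaced by $i\hbar\partial_j$, the right-hand side only acquires the factor $\hbar$. So the Poisson bracket gives the same conditions.
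\end{proof}

We can now state the classification. Families (I) and (II) are those of \cite[Theorem 1]{VY}.

\begin{Theorem}
Let $B$ be a non-zero constant, let $h$ be non-constant, and suppose that there are no integrals linear in momenta. Then the system, classical or quantum, has a second order integral if and only if locally, up to a constant added to $h$, it belongs to one of the following families. In the first three
\begin{equation}\label{stackel}
ds^2=\frac{q_1-q_2}{f_1(q_1)}\,dq_1^2+\frac{q_2-q_1}{f_2(q_2)}\,dq_2^2,\qquad q_1>q_2,
\end{equation}
and
\begin{align*}
\mathrm{(I)}\quad & f_1=f_2=a_3q^3+a_2q^2+a_1q+a_0, && h=\mu(q_1+q_2);\\
\mathrm{(II)}\quad & f_1=f_2=a_3q^3+a_2q^2+a_1q+a_0q^{3/2}, && h=\frac{\mu}{\sqrt{q_1}+\sqrt{q_2}};\\
\mathrm{(III)}\quad & f_1=a_2q^2+a_1q+a_0,\quad f_2=a_2q^2+a_1q+\tilde a_0, && h=\frac{\mu}{q_1-q_2}.
\end{align*}
Here $\mu\neq0$, the leading coefficient of $f_j$ is non-zero, and each of $\sqrt{q_1},\sqrt{q_2}$ may be either branch. The fourth family is
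$$
\mathrm{(IV)}\quad ds^2=du_1^2+du_2^2,\quad h=\alpha_1u_1^2+\gamma_1u_1+\alpha_2u_2^2+\gamma_2u_2,\quad \alpha_1\neq\alpha_2,
$$
where we put $q_1=1$, $q_2=0$.

The integral can be taken in the form \eqref{HF}, \eqref{phi}, with $v^1=q_2$, $v^2=q_1$ and with $\psi,W$ from the following table, which also gives the Gaussian curvature $K$:
$$
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c|c}
 & \psi & W & k & K\\ \hline
\mathrm{I} & k(q_1+q_2) & \mu q_1q_2 & -\dfrac{4B}{a_3} & -\dfrac{a_3}4\\
\mathrm{II} & k(\sqrt{q_1}+\sqrt{q_2})^2 & -\dfrac{\mu\sqrt{q_1}\sqrt{q_2}}{\sqrt{q_1}+\sqrt{q_2}} & -\dfrac{4B}{a_3} & -\dfrac{a_3}4+\dfrac{a_0}{8(\sqrt{q_1}+\sqrt{q_2})^3}\\
\mathrm{III} & k(q_1-q_2)^2 & \dfrac{\mu(q_1+q_2)}{2(q_1-q_2)} & -\dfrac{B}{a_2} & \dfrac{a_0-\tilde a_0}{2(q_1-q_2)^3}\\
\mathrm{IV} & kh & \alpha_2u_2^2+\gamma_2u_2 & \dfrac{B}{\alpha_2-\alpha_1} & 0
\end{array}
$$
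\end{Theorem}

Formulas \eqref{phi} hold in any coordinates, since a change of orientation reverses the signs of both $B$ and $\psi$. For the metric \eqref{stackel} we have $\sqrt g=(q_1-q_2)/\sqrt{-f_1f_2}$, and in cases I and II they give exactly the coefficients $\phi^1,\phi^2,\varphi$ of \cite{VY}. The factor $8$ in the curvature of case II is missing in \cite{VY}.

\section{Proof of the classification}

Write $R(w)=\Lambda^{-1}(\partial_1\Lambda\,\partial_2w+\partial_2\Lambda\,\partial_1w)$. Condition (E1) and the compatibility condition of (E3) read
\begin{equation}\label{pair}
2\,\partial_1\partial_2\psi=R(\psi),\qquad \partial_1\partial_2h=-R(h).
\end{equation}

Suppose that $\partial_2h=0$ and $\partial_1h\ne0$ on an open set. Then \eqref{pair} gives $\partial_2\Lambda=0$, and in the gauge $A=A_2(u_1)du_2$ we have the linear integral $i\partial_2$, contrary to the hypothesis. The same holds with the indices exchanged. Also $\psi$ is nowhere locally constant, by (E2). So on a dense open set $\partial_1h$, $\partial_2h$ and $d\psi$ are all non-zero, and we work near a point of this set.

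\subsection*{Step 1: $\Lambda$ is a product}
By (E4) we can write $d\psi=\rho^3dh$, where $\rho$ is a non-vanishing function of $h$. Define $\sigma$ by $d\sigma=\rho^2dh$ and regard $\rho$ as a function of $\sigma$. Then
\begin{equation}\label{sigma}
d\psi=\lambda\rho\,d\sigma,\qquad dh=\nu\rho^{-2}d\sigma,
\end{equation}
where $\lambda=\nu=1$ for now; we shall allow any non-zero constants $\lambda,\nu$ in order to normalise later. Equations \eqref{pair} become
$$
2\,\partial_1\partial_2\sigma+2\frac{\rho'}{\rho}\,\partial_1\sigma\,\partial_2\sigma=R(\sigma),\qquad
\partial_1\partial_2\sigma-2\frac{\rho'}{\rho}\,\partial_1\sigma\,\partial_2\sigma=-R(\sigma).
$$
Their sum is $3\,\partial_1\partial_2\sigma=0$. Hence $\sigma=s(u_1)+t(u_2)$, and the derivatives $\dot s=ds/du_1$, $\dot t=dt/du_2$ are non-zero.

Take $\sigma=s+t$ and $\tau=s-t$ as coordinates. Then $R(\sigma)=2\dot s\dot t\,\Lambda_\sigma/\Lambda$, so the remaining equation is $\Lambda_\sigma/\Lambda=\rho'/\rho$. Thus
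\begin{equation}\label{product}
\Lambda=\rho(\sigma)\,C(\tau).
\end{equation}
Being a function of $s$ plus a function of $t$, $\Lambda$ satisfies the wave equation $\Lambda_{\sigma\sigma}=\Lambda_{\tau\tau}$. Therefore, for some constant $\kappa$,
$$
\rho''=\kappa\rho,\qquad C''=\kappa C .
$$

\subsection*{Step 2: both factors are affine}
Put $M=\dot s^2+\dot t^2$, so that $M_\tau=\ddot s-\ddot t$. Since $\Lambda^{-1}\partial_1\psi=\lambda\dot s/C$ and $\Lambda^{-1}\partial_2\psi=\lambda\dot t/C$, condition (E2) says that
$$
(M/C)_\tau=b\rho C,\qquad b=-2B/\lambda\ne0 .
$$
Choosing $\Gamma(\tau)$ with $\Gamma'=C$, we get
\begin{equation}\label{M}
M=C\,\big(b\rho\Gamma+N(\sigma)\big)
\end{equation}
for some function $N$. It follows that
$$
M_{\tau\tau}=\kappa M+3b\rho CC',\qquad M_{\sigma\sigma}=\kappa M+C(N''-\kappa N).
$$
But $M$ is also a function of $s$ plus a function of $t$, so these two expressions are equal:
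\begin{equation}\label{key}
N''(\sigma)-\kappa N(\sigma)=3b\,\rho(\sigma)\,C'(\tau).
\end{equation}
The left-hand side does not depend on $\tau$. Hence $C'$ is constant, $\kappa=0$, and both $\rho$ and $C$ are affine.

\subsection*{Step 3: reading off the list}
Shifting $s,t$ and multiplying $\hat F$ by a positive constant (which rescales $\Lambda$ and the $u_j$), we make $\Lambda$ equal to $\pm\tau$, $\pm\sigma\tau$, $\pm\sigma$ or $1$. In the first and third cases a minus sign is removed by $(s,t)\to(-s,-t)$. In the second it is removed by $\hat F\to-\hat F$, which exchanges the two coordinates and hence $s$ and $t$. These operations preserve the form of \eqref{sigma} and \eqref{product}. So we may take $\rho=1$ or $\sigma$, and $C=1$ or $\tau$.

Then $q_1-q_2=\rho C$ determines $q_1,q_2$ up to a common constant, which is removed by adding a multiple of $\hat H$ to $\hat F$. Integrating $N''=3b\rho C'$ and substituting in \eqref{M}, we obtain
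$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|c|l}
 & \rho & C & (q_1,q_2) & M=\dot s^2+\dot t^2\\ \hline
\mathrm{I} & 1 & \tau & (s,t) & 2b(s^3-t^3)+c_1(s^2-t^2)+c_0(s-t)\\
\mathrm{II} & \sigma & \tau & (s^2,t^2) & b(s^4-t^4)+c_1(s^2-t^2)+c_0(s-t)\\
\mathrm{III} & \sigma & 1 & (s,-t) & b(s^2-t^2)+c_1(s+t)+c_0\\
\mathrm{IV} & 1 & 1 & (1,0) & b(s-t)+c_1(s+t)+c_0
\end{array}
$$
with arbitrary constants $c_0,c_1$. By \eqref{sigma}, up to additive constants,
$$
h=\mu\sigma,\ \ \psi=\lambda\sigma\ \ \text{if }\rho=1;\qquad
h=\mu/\sigma,\ \ \psi=\tfrac12\lambda\sigma^2\ \ \text{if }\rho=\sigma .
$$

The last column determines $\dot s^2$ and $-\dot t^2$ up to a common constant. In the first three cases the metric is \eqref{stackel} with $f_1=\dot q_1^2$ and $f_2=-\dot q_2^2$. This gives (I), (II), (III), with leading coefficients $2b$, $4b$, $b$ respectively. (In case II we take a point with $st\neq0$.) In the last case $\ddot s=\frac12(c_1+b)$ and $\ddot t=\frac12(c_1-b)$, which gives (IV) with $\alpha_2-\alpha_1=-\frac12\mu b$. The values of $k$ follow from $b=-2B/\lambda$.

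Conversely, each system of type I, II or III satisfies \eqref{sigma}, \eqref{product} and \eqref{M} with $s,t$ as in the table. By Steps 1 and 2 these imply (E1), (E2) and (E4). In case IV the three conditions are immediate. In all four cases one differentiation shows that the stated $W$ satisfies (E3). Finally, the values of $K$ come from
$$
K=-\frac{(\partial_1^2+\partial_2^2)\ln\Lambda}{2\Lambda}
=\frac{f_1(q_1)-f_2(q_2)}{2(q_1-q_2)^3}-\frac{f_1'(q_1)+f_2'(q_2)}{4(q_1-q_2)^2}.
$$
Theorem 1 is proved. \qed

\section{Cases III and IV: the missing families}

The curvature separates the two additional families from the original ones. In cases III and IV it has the form $K=c(h-h_0)^3$ with constants $c,h_0$, where $c$ may be zero. In cases I and II we have $K=-a_3/4+c'h^3$ with $a_3\neq0$, and this polynomial in $h$ is not of that form. So no system of type III or IV is of type I or II, and we have the following precise version of \cite[Theorem 1]{VY}.

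\begin{Corollary}
Under the hypotheses of Theorem 1, a system with a second order integral is locally of type I or II if and only if $K$ is nowhere locally of the form $c(h-h_0)^3$.
\end{Corollary}

The extra condition cannot be dropped, as two examples on the Euclidean plane show. The first is the oscillator $h=x^2+2y^2$, of type IV.

For the second, let $r_1,r_2$ be the distances from $(x,y)$ to the points $(\pm\ell,0)$, $\ell>0$. In the elliptic coordinates $q_{1,2}=\frac14(r_1\pm r_2)^2$ the Euclidean metric is \eqref{stackel} with $f_1=f_2=4q(q-\ell^2)$, and $q_1-q_2=r_1r_2$. So the potential $\mu/(r_1r_2)$ is of type III. With $\pi=p-A$, the classical Hamiltonian and integral are
$$
H=\pi_x^2+\pi_y^2+\frac{\mu}{r_1r_2},\qquad
F=J^2+\ell^2(P^2-BJ)+\mu\,\frac{x^2+y^2+\ell^2}{2r_1r_2},
$$
where
$$
J=x\pi_y-y\pi_x+\tfrac12B(x^2+y^2),\qquad P=\pi_x-By .
$$

Neither example has a linear integral. Such an integral would give a Killing field preserving $h$, whereas the level curves of $h$ are non-circular ellipses and Cassini ovals.

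In the proof in \cite{VY}, family IV is lost when the eigenvalues $v^1,v^2$ are taken as coordinates. Family III belongs to Case B of that proof, which is said there to give no new solutions.

\section{Cases I and II: systems on the sphere}

The two additional families do not affect the global conclusions of \cite{VY}.

\begin{Theorem}
Suppose that a system satisfying the hypotheses of Theorem 1 and its second order integral are real analytic on a connected surface, and that $v^1=v^2$ at some point. Then the system is locally of type I or II. On $S^2$ such a point always exists.
\end{Theorem}

\begin{proof}
The discriminant $\delta=(v^1-v^2)^2$ is an analytic function on the surface. On an open set of type III the function $(h-h_0)^2\delta$ is a non-zero constant for some $h_0$. On an open set of type IV the same is true of $\delta$. Either identity extends to the whole surface, so $\delta$ has no zeros, a contradiction. On $S^2$ the function $\delta$ must vanish somewhere, since otherwise the eigendirection of the larger eigenvalue would be a line field.
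\end{proof}

For completeness we recall how both families extend to the sphere. The construction is that of \cite[Section 5]{VY}, and is standard for Liouville metrics \cite{Kol}. Formula \eqref{phi} makes the regularity of the integral easy to see.

In both cases $\dot s^2=\Pi(s)$ and $\dot t^2=-\Pi(t)$, where $\Pi=f_1$ in case I and
$$
\Pi(z)=\tfrac14(a_3z^4+a_2z^2+a_0z+a_1)
$$
in case II. Assume that $a_3<0$ and that the roots $\beta_1>\beta_2>\beta_3>\dots$ of $\Pi$ are all real and simple. In case II assume also that $\beta_2+\beta_3>0$.

Take the non-constant solutions with $s(0)=t(0)=\beta_2$. They are even, have real periods $2\omega_1$ and $2\omega_2$, and sweep out $[\beta_2,\beta_1]$ and $[\beta_3,\beta_2]$ respectively. So $\Lambda,h,\psi,W$ are analytic on the torus
$$
\mathbb T^2=\mathbb R^2/(4\omega_1\mathbb Z\oplus4\omega_2\mathbb Z)
$$
and invariant under $u\to-u$. Moreover $\Lambda>0$ except at the four fixed points of this involution. The quotient is a sphere, and only these four points need checking.

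Move a fixed point to the origin. A local coordinate on the quotient is $\zeta=\xi+i\eta=(u_1+iu_2)^2$. Near the origin $s=G(u_1^2)$ and $t=G(-u_2^2)$, with the same analytic function $G$, and $G'(0)>0$. The elementary symmetric functions of $u_1^2$ and $-u_2^2$ are $\xi$ and $-\eta^2/4$. Hence every symmetric analytic function of $u_1^2$ and $-u_2^2$ is analytic in $\xi,\eta$.

This applies to $h$, $\psi$, $W$, $q_1+q_2$, and to the positive function $\Lambda/|\zeta|$, because
$$
\frac{s-t}{|\zeta|}=\frac{G(u_1^2)-G(-u_2^2)}{u_1^2+u_2^2}.
$$
So the metric $\Lambda\,|d\zeta|^2/(4|\zeta|)$ is analytic and positive definite, and $\phi,\varphi$ are analytic by \eqref{phi}. The tensor $T$ is analytic too, since
$$
T^{jl}p_jp_l-\tfrac12(q_1+q_2)\,g^{jl}p_jp_l=\tfrac12(p_2^2-p_1^2)=-2\operatorname{Re}\big[\zeta(p_\xi-ip_\eta)^2\big].
$$
The commutation relation holds everywhere by continuity, and we recover the following result.

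\begin{Theorem}[Veselov and Ye \cite{VY}]
Under these assumptions on $\Pi$, the systems of types I and II extend, together with their integrals, to analytic systems on $S^2$. In the quantum case the total flux of $B$ must lie in $2\pi\mathbb Z$.
\end{Theorem}

In case I the curvature is constant, so the sphere is round, and one gets the Clebsch system (see \cite[Section 4]{VY}).

\section{Concluding remarks}

The hypothesis $B\neq0$ is what makes the problem rigid. For $B=0$ one can take $\psi=0$, and then every Liouville metric with a separable potential is integrable. For $B\ne0$, equation \eqref{key} leaves only affine $\rho$ and $C$.

The constancy of $B$ is used to obtain the second equation in \eqref{pair}, which acquires an extra term for a variable field. It would be interesting to know for which variable fields the factorisation \eqref{product} survives.

\begin{thebibliography}{99}

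\bibitem{Clebsch} A. Clebsch, \emph{\"Uber die Bewegung eines K\"orpers in einer Fl\"ussigkeit.} Math. Ann. {\bf 3} (1870), 238--262.

\bibitem{Dirac} P.A.M. Dirac, \emph{Quantised singularities in the electromagnetic field.} Proc. Roy. Soc. A {\bf 133} (1931), 60--72.

\bibitem{DGRW} B. Dorizzi, B. Grammaticos, A. Ramani and P. Winternitz, \emph{Integrable Hamiltonian systems with velocity-dependent potentials.} J. Math. Phys. {\bf 26} (1985), 3070--3079.

\bibitem{EM} T. Ekelchik and A. Marchesiello, \emph{Superintegrable 2D systems in magnetic fields with a parabolic type integral.} Open Commun. Nonlinear Math. Phys. {\bf 6} (2026); arXiv:2604.20465.

\bibitem{FF} E.V. Ferapontov and A.P. Fordy, \emph{Non-homogeneous systems of hydrodynamic type, related to quadratic Hamiltonians with electromagnetic term.} Physica D {\bf 108} (1997), 350--364.

\bibitem{FSV} E.V. Ferapontov, M. Sayles and A.P. Veselov, unpublished work, as reported in \cite{VY}.

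\bibitem{Kol} V.N. Kolokol'tsov, \emph{Geodesic flows on two-dimensional manifolds with an additional first integral that is polynomial in the velocities.} Math. USSR Izv. {\bf 21} (1983), 291--306.

\bibitem{MS} V.G. Marikhin and V.V. Sokolov, \emph{Pairs of commuting Hamiltonians quadratic in momenta.} arXiv:0710.4035.

\bibitem{PR} G. Pucacco and K. Rosquist, \emph{Integrable Hamiltonian systems with vector potentials.} J. Math. Phys. {\bf 46} (2005), 012701. References are to arXiv:nlin/0405065.

\bibitem{VY} A.P. Veselov and Y. Ye, \emph{Integrable generalisations of Dirac magnetic monopole.} J. Phys. A {\bf 53} (2020), 494004. References are to arXiv:2006.06304.

\bibitem{Yehia} H.M. Yehia, \emph{Generalized natural mechanical systems of two degrees of freedom with quadratic integrals.} J. Phys. A {\bf 25} (1992), 197--221.

\end{thebibliography}

\end{document}
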